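\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nt}{\tilde\nabla}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cB}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The Weyl tensor of a closed $G_2$-structure]
{A sharp bound for the divergence of the Weyl tensor of a closed
$\mathbf{G_2}$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
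Cleyton and Ivanov proved that a closed $G_2$-structure with
divergence-free Weyl tensor on a compact manifold is parallel. We show
that the $L^{4/3}$-norm of this divergence controls the $L^2$-norm of
the Ricci tensor, and we find the best constant. The inequality holds
on every complete manifold of at most quartic volume growth, with no
curvature bounds. Apart from parallel structures, equality holds
precisely on the finite volume quotients of a homogeneous space found
by Bryant, and none of these is compact. A growth condition is
necessary: we construct complete, non-parallel, closed $G_2$-structures
with divergence-free Weyl tensor on $\mathbb R^7$ and on the symmetric
space $S^2\times H^5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a three-form
$\omega$, the fundamental form, whose stabilizer at each point is the
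compact group $G_2$. It determines a Riemannian metric $g$. We write
$\rho$, $s$ and $W$ for the Ricci tensor, the scalar curvature and the
Weyl tensor of $g$, and $\norm{\cdot}^2$ for the sum of the squares of
all components of a tensor in an orthonormal frame. The structure is
\emph{parallel} if $\omega$ is parallel for the Levi-Civita connection.
This happens exactly when $\omega$ is closed and co-closed~\cite{FG},
and then $g$ is Ricci-flat with holonomy contained in $G_2$. Following
\cite{CI}, we call compact parallel $G_2$-manifolds \emph{Joyce spaces}.

Joyce's examples~\cite{J} are obtained by deforming \emph{closed}
$G_2$-structures, those with $d\omega=0$. A closed $G_2$-structure has
$s\le0$, and it is parallel if and only if $s\equiv0$~\cite{Br}. One
would like to know which other conditions on the metric force it to be
parallel. Cleyton and Ivanov~\cite{CI} showed that on a compact
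manifold it suffices that the Weyl tensor be harmonic, $\delta W=0$, or
just that the $\Lambda^2_7$-part of $\delta W$ vanish. This covers
Einstein metrics and conformally flat metrics. In both of these cases
compactness has since been weakened to completeness, by Payne~\cite{P}
and by Ball~\cite{Ba1} respectively.

There are also quantitative results on compact manifolds.
Bryant~\cite{Br} proved that $\int s^2\le3\int\norm\rho^2$ and called
the structures attaining equality \emph{extremally Ricci pinched}. He
gave a homogeneous solution of the corresponding equation on
\[
  \cB=\bigl(SL(2,\mathbb C)\ltimes\mathbb C^2\bigr)/SU(2).
\]
Cleyton and Ivanov~\cite{CI2} studied the $G_2$-components of $W$ and
characterized $\cB$ by the property of having parallel torsion.
Recently Kennon~\cite{Ke} gave several characterizations of compact
extremally Ricci pinched structures. One of them, a bound for the Hodge
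Laplacian of $\delta\omega$, involves third derivatives of $\omega$, as
$\delta W$ does.

In this paper we replace the vanishing theorem of~\cite{CI} by a sharp
inequality, determine its extremals, and prove it beyond the compact
case. All manifolds are connected and without boundary. We say that a
complete manifold has \emph{at most quartic volume growth} if the balls
about a fixed point satisfy $\liminf_{R\to\infty}R^{-4}\Vol(B_R)<\infty$.
Compact manifolds and complete manifolds of finite volume are included.

\begin{main}
Let $(M,\omega)$ be a complete $G_2$-manifold with closed fundamental
form and at most quartic volume growth. Then
\begin{equation}\label{main}
  \int_Ms^2\,dV\le3\int_M\norm\rho^2\,dV\le
  \Bigl(\frac{675}{32}\Bigr)^{2/3}\int_M\norm{\delta W}^{4/3}\,dV.
\end{equation}
Suppose that $\omega$ is not parallel and that the last integral is
finite. Then the second inequality is an equality if and only if
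$(M,g)$ is locally homothetic to $\cB$, and in that case so is the
first. This occurs on certain manifolds of finite volume, but on no
compact manifold.
\end{main}

The main theorem of~\cite{CI} is a special case of each of the next two
statements.

\begin{co}\label{co1}
A compact $G_2$-manifold with closed fundamental form which satisfies
$\norm{\delta W}^2\le\frac{32}{675}|s|^3$ at every point is a Joyce
space.
\end{co}

\begin{co}\label{co2}
A complete $G_2$-manifold with closed fundamental form, harmonic Weyl
tensor and at most quartic volume growth is parallel.
\end{co}

If the whole curvature tensor is harmonic, a much weaker growth
condition is enough.

\begin{thm}\label{harm}
A complete $G_2$-manifold with closed fundamental form and harmonic
curvature is parallel or has at least exponential volume growth.
\end{thm}

The theorems of Payne and Ball suggest that completeness alone might
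suffice here. It does not, even for symmetric spaces.

\begin{thm}\label{ex}
Let $\Sigma$ be a complete hyperk\"ahler $4$-manifold.
\begin{enumerate}
\item[(a)] $S^2\times\mathbb R\times\Sigma$ carries a complete,
  non-parallel, closed $G_2$-structure with parallel Ricci tensor. For
  $\Sigma=\mathbb R^4$ the metric is the product of a round two-sphere
  and a real hyperbolic five-space.
\item[(b)] $\mathbb R^3\times\Sigma$ carries a complete closed
  $G_2$-structure with harmonic Weyl tensor and non-constant scalar
  curvature.
\end{enumerate}
\end{thm}

We do not know whether the exponent four in Corollary~\ref{co2} can be
raised, nor whether the constant in Corollary~\ref{co1} is the best one
for compact manifolds.

Our basic tool is a pointwise divergence formula,
Proposition~\ref{div}, which takes the place of the integral formula
obtained in~\cite{CI} from the first Pontrjagin class. It is built from
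two known vector fields: the one used in the last section of~\cite{CI},
and the dual of $(\delta\omega)^3$, used in~\cite{Br,CI2,P}. Only $14$
of the $105$ components of $\delta W$ enter. We deduce the Main Theorem
from Theorem~\ref{gen}, which involves only these components and whose
constant is attained on compact manifolds. The classification of the
extremals of~\eqref{main} rests on a convexity property of a Nijenhuis
tensor along the associative foliation of an extremally Ricci pinched
structure.

\section{Algebraic properties of $G_2$-structures}

We use the conventions of~\cite{CI}. Components refer to an orthonormal
frame, repeated indices are summed, and $\inp\cdot\cdot$ is the inner
product of the norm $\norm\cdot$. In an adapted frame
\begin{equation}\label{om}
  \omega=e_{124}+e_{235}+e_{346}+e_{457}+e_{561}+e_{672}+e_{713}.
\end{equation}
The cross product is defined by $g(X\times Y,Z)=\omega(X,Y,Z)$. If
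$\omega_{ijkl}$ are the components of the four-form $*\omega$, then
\begin{equation}\label{con}
  \omega_{ipq}\omega_{jpq}=6\delta_{ij},\qquad
  \omega_{ijp}\omega_{klp}=
  \delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-\omega_{ijkl}.
\end{equation}
Two-forms split orthogonally as $\Lambda^2_7\oplus\Lambda^2_{14}$, where
$\Lambda^2_7$ consists of the forms $X_p\omega_{pij}$ and
$\Lambda^2_{14}\cong\mathfrak g_2$. Every $\alpha\in\Lambda^2_{14}$
satisfies
\begin{gather}
  \alpha_{ij}\omega_{ijk}=0,\qquad
  \alpha_{ij}\omega_{ijkl}=2\alpha_{kl},\label{g2a}\\
  \alpha_{ip}\omega_{pjk}+\alpha_{jp}\omega_{ipk}
  +\alpha_{kp}\omega_{ijp}=0.\label{g2b}
\end{gather}

\begin{lem}\label{alg}
Let $\alpha\in\Lambda^2_{14}$ and $S_{ij}=\alpha_{ip}\alpha_{jp}$. Then
$4\norm S^2=\norm\alpha^4$ and
\begin{gather}
  2\alpha_{ja}\alpha_{lb}\omega_{ijl}=
  -S_{ip}\omega_{pab}+S_{ap}\omega_{ipb}+S_{bp}\omega_{iap},\label{q1}\\
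  \alpha_{ja}\alpha_{lb}\omega_{ijl}\omega_{kab}=
  \norm\alpha^2\delta_{ik}-4S_{ik}.\label{q2}
\end{gather}
Suppose moreover that $\alpha\ne0$ and $\omega_{ijl}S_{jk}\alpha_{lk}=0$.
Then $P=\ker\alpha$ has dimension three, $S$ is $\frac14\norm\alpha^2$
times the orthogonal projection onto $F=P^\perp$, and
\begin{equation}\label{PF}
  P\times P\subset P,\qquad F\times F\subset P,\qquad P\times F\subset F.
\end{equation}
\end{lem}
\begin{proof}
Let $\alpha_r$ denote the action of $\alpha$ on the $r$-th index of a
three-tensor. These operators commute, and \eqref{g2b} says that
$(\alpha_1+\alpha_2+\alpha_3)\omega=0$. Hence
$2\alpha_2\alpha_3\omega=(\alpha_1^2-\alpha_2^2-\alpha_3^2)\omega$.
Since $\alpha^2=-S$ as a matrix, this is~\eqref{q1}. Contracting with
$\omega_{kab}$ and using~\eqref{con} gives~\eqref{q2}.

After conjugation into a Cartan subalgebra we have
$\alpha=a_1e_{13}+a_2e_{26}+a_3e_{45}$ with $a_1+a_2+a_3=0$. Then
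$\norm S^2=2\sum a_r^4=(\sum a_r^2)^2=\frac14\norm\alpha^4$. The vector
$\omega_{ijl}S_{jk}\alpha_{lk}e_i$ equals
$-2\sum a_r^3\,e_7=-6a_1a_2a_3\,e_7$. If it vanishes, one $a_r$ is zero
and the other two are opposite. The remaining claims can then be read
off from~\eqref{om}.
\end{proof}

\section{Closed $G_2$-structures}

From now on $d\omega=0$, and $\nabla$ is the Levi-Civita connection. Put
\[
  \tau=\delta\omega,\qquad S_{ij}=\tau_{ip}\tau_{jp}.
\]
We recall the following local facts from~\cite{Br} and
\cite[Sections 4 and 5]{CI}. The two-form $\tau$ lies in
$\Lambda^2_{14}$, and
\begin{gather}
  \nabla_i\omega_{jkl}=\tfrac12\tau_{ip}\omega_{pjkl},\label{dom}\\
  \rho_{lk}=-\tfrac14(d\tau)_{ijk}\omega_{ijl}+\tfrac12S_{lk},\qquad
  s=-\tfrac14\norm\tau^2.\label{ric}
\end{gather}
The \emph{canonical connection} $\Nt_XY=\nabla_XY-\xi_XY$, where
\[
  \xi_{ijk}=g(\xi_{e_i}e_j,e_k)=\tfrac16\tau_{ip}\omega_{pjk},
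\]
preserves $g$ and $\omega$. Its torsion is
\begin{equation}\label{tor}
  T_{ijk}=g(T(e_i,e_j),e_k)=\xi_{jik}-\xi_{ijk}
  =\tfrac16\tau_{kp}\omega_{pij}.
\end{equation}

By \eqref{con}, \eqref{ric} and Lemma~\ref{alg},
\begin{equation}\label{norms}
  \tr S=-4s,\qquad\norm S^2=4s^2,\qquad\norm T^2=\tfrac23|s|.
\end{equation}
All traces of $\xi$ vanish, so the divergence $\Div X=\nabla_iX_i$ of a
vector field may also be computed with $\Nt$. For a two-tensor $E$ we
have
\begin{equation}\label{comp}
  \Nt_iE_{jk}=\nabla_iE_{jk}+\xi_{ijq}E_{qk}+\xi_{ikq}E_{jq}.
\end{equation}
From \eqref{dom} and \eqref{g2a}, and by differentiating
$\tau_{ij}\omega_{ijl}=0$, we get
\begin{equation}\label{kov}
  \nabla_i\omega_{ijl}=-\tau_{jl},\qquad
  \omega_{ijl}\nabla_k\tau_{ij}=S_{kl}.
\end{equation}

\begin{defn}
Let $Q=\rho-\frac13(sg+S)$. A closed $G_2$-structure is
\emph{extremally Ricci pinched} if $Q=0$.
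\end{defn}

This is Bryant's condition, written in terms of the Ricci tensor.
Equations~\eqref{norms} give $\norm{sg+S}^2=3s^2$, and therefore
\begin{equation}\label{Q}
  \norm Q^2=\norm\rho^2-\tfrac23\inp S\rho-\tfrac13s^2,\qquad
  \norm\rho^2\le2\norm Q^2+\tfrac23s^2.
\end{equation}
The last statement of the next proposition is contained in~\cite{CI2}.

\begin{pro}\label{curl}
Put $\eta_{lk}=\omega_{ijl}\nabla_i\tau_{jk}$ and
$\nu_{ijk}=\Nt_i\tau_{jk}$. Then
\begin{equation}\label{eta}
  \eta=-2\rho+\tfrac12S,\qquad\omega_{ijl}\nu_{ijk}=-2Q_{lk}.
\end{equation}
Furthermore, $Q=0$ if and only if
\begin{equation}\label{cyc}
  \nu_{ijk}+\nu_{jki}+\nu_{kij}=0.
\end{equation}
\end{pro}
\begin{proof}
By \eqref{kov}, $(d\tau)_{ijk}\omega_{ijl}=2\eta_{lk}+S_{lk}$, so the
first formula follows from~\eqref{ric}. By~\eqref{tor},
$\omega_{ijl}\xi_{ijq}=-\frac12\omega_{ijl}T_{ijq}=-\frac12\tau_{ql}$.
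By~\eqref{q2},
\[
  \omega_{ijl}\xi_{ikq}\tau_{jq}
  =-\tfrac16\tau_{ip}\tau_{jq}\omega_{lij}\omega_{kpq}
  =\tfrac23(S_{lk}+s\delta_{lk}).
\]
Now \eqref{comp} shows that $\omega_{ijl}\nu_{ijk}$ are the components
of $\eta-\frac12S+\frac23(S+sg)=-2Q$.

Let $\beta$ be the three-form on the left of~\eqref{cyc}. Since
$\Nt_k\tau\in\Lambda^2_{14}$, we have $\beta_{ijk}\omega_{ijl}=-4Q_{lk}$.
Up to a factor, the map $\beta\mapsto\beta_{ijk}\omega_{ijl}$ is the
adjoint of the infinitesimal action $\mathfrak{gl}(7)\to\Lambda^3$ at
$\omega$. The latter is onto, since its kernel is $\mathfrak g_2$ and
$49-14=35$. So $\beta=0$ if and only if $Q=0$.
\end{proof}

\section{An integral formula on complete closed $G_2$-manifolds}

Let $A=\rho-\frac1{12}sg$, and let
\[
  C_{ijk}=\nabla_iA_{jk}-\nabla_jA_{ik}
\]
be the Cotton tensor. By the second Bianchi identity, $C$ is trace-free
and, up to a sign which depends on conventions,
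\begin{equation}\label{WC}
  (\delta W)_{kij}=\tfrac45C_{ijk}.
\end{equation}

\begin{defn}
The tensors $\alpha_{kp}\omega_{pij}$ with $\alpha\in\Lambda^2_{14}$ form
a bundle of rank $14$. We write $C^\ad$ for the orthogonal projection of
$C$ to this bundle, and $\delta W^\ad$ for the corresponding part of
$\delta W$.
\end{defn}

This bundle lies in $\Lambda^2_7\otimes T^*M$, so $\delta W^\ad$ is a
component of the $\Lambda^2_7$-part of $\delta W$ considered
in~\cite{CI}. By \eqref{tor} the bundle contains $T$, whence
$\inp CT=\inp{C^\ad}T$.

For a symmetric tensor $E$ define a vector field by
$K(E)_i=\omega_{ijl}E_{jk}\tau_{lk}$, and set
\[
  U=\tfrac19K(S),\qquad V=K(\rho)-\tfrac1{12}K(S).
\]
The field $K(\rho)$ appears in~\cite[Section 7]{CI}. The field $K(S)$
is a multiple of $*(\tau^3)$, and \eqref{divU} below is a form of
Bryant's formula for $d(\tau^3)$, see \cite{Br,CI2,P}. We prove it
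directly in order to fix the constants.

\begin{pro}\label{div}
Every closed $G_2$-structure satisfies
\begin{align}
  \Div U&=\tfrac23\inp S\rho=\norm\rho^2-\norm Q^2-\tfrac13s^2,
  \label{divU}\\
  \Div V&=2\norm\rho^2-3\inp{C^\ad}T.\label{divV}
\end{align}
\end{pro}
\begin{proof}
We have $K(S)_i=-\omega_{ijl}\tau_{ja}\tau_{lb}\tau_{ab}$. Apply
$\nabla_i$ to the four factors in turn. The first contributes
$\norm S^2$, by~\eqref{kov}. The second and the third contribute
$-\inp S\eta$ each. By \eqref{q1} and \eqref{kov}, the fourth
contributes
\[
  -\tfrac12\bigl(-S_{ip}\omega_{pab}+S_{ap}\omega_{ipb}
  +S_{bp}\omega_{iap}\bigr)\nabla_i\tau_{ab}
  =\tfrac12\norm S^2-\inp S\eta.
\]
Hence $\Div K(S)=\frac32\norm S^2-3\inp S\eta=6\inp S\rho$
by~\eqref{eta}. Together with \eqref{Q} this proves~\eqref{divU}.

In the same way,
\[
  \Div K(\rho)=\inp\rho S+\omega_{ijl}\tau_{lk}\nabla_i\rho_{jk}
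  -\inp\rho\eta.
\]
By \eqref{g2a} we may replace $\rho$ by $A$ in the middle term. That
term is therefore $\frac12\omega_{ijl}\tau_{lk}C_{ijk}=-3\inp CT$. Thus
\[
  \Div K(\rho)=2\norm\rho^2+\tfrac12\inp S\rho-3\inp CT,
\]
and \eqref{divV} follows.
\end{proof}

The torsion is controlled by the Ricci tensor, since
$\norm\tau^2=4|s|\le4\sqrt7\norm\rho$. Writing $c$ for universal
constants, we get
\begin{equation}\label{size}
  \norm U+\norm V\le c\norm\rho^{3/2},\qquad\norm T\le c\norm\rho^{1/2}.
\end{equation}
This is why no curvature bound is needed below. On a complete manifold
we let $\chi_R$ be a Lipschitz function with values in $[0,1]$ which
equals $1$ on $B_R$, vanishes outside $B_{2R}$ and satisfies
$\norm{d\chi_R}\le1/R$.

\begin{pro}\label{int}
Let $(M,\omega)$ be a complete $G_2$-manifold with closed fundamental
form and at most quartic volume growth. If $C^\ad\in L^{4/3}$, then
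$\rho\in L^2$ and
\begin{equation}\label{intf}
  \frac92\int_M\inp{C^\ad}T\,dV=3\int_M\norm\rho^2\,dV
  =\int_M\bigl(s^2+3\norm Q^2\bigr)\,dV.
\end{equation}
\end{pro}
\begin{proof}
Let $R\to\infty$ along a sequence on which $R^{-4}\Vol(B_{2R})$ is
bounded. Then $\norm{d\chi_R}_{L^4}$ is bounded. Put
$I_R=\int\chi_R^4\norm\rho^2\,dV$. Multiply \eqref{divV} by $\chi_R^4$
and integrate. By \eqref{size} and H\"older's inequality,
\begin{align*}
  2I_R&=3\int_M\chi_R^4\inp{C^\ad}T\,dV
  -4\int_M\chi_R^3\,d\chi_R(V)\,dV\\
  &\le c\norm{C^\ad}_{L^{4/3}}I_R^{1/4}+c\norm{d\chi_R}_{L^4}I_R^{3/4}.
\end{align*}
So $I_R$ is bounded and $\rho\in L^2$. It follows that $U,V\in L^{4/3}$
and that the right-hand sides of \eqref{divU} and \eqref{divV} are
integrable. Now
\[
  \Bigl|\int_M\chi_R\Div V\,dV\Bigr|\le
  \norm V_{L^{4/3}(M\setminus B_R)}\norm{d\chi_R}_{L^4}\longrightarrow0,
\]
and likewise for $U$. Hence both divergences have integral zero, which
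is~\eqref{intf}.
\end{proof}

\section{Curvature of extremally Ricci pinched structures}

For compact $M$, the statements about $s$ and $\rho$ in the next
proposition are due to Bryant~\cite{Br}.

\begin{pro}\label{erp}
Let $(M,\omega)$ be complete, extremally Ricci pinched and not parallel,
with $s\in L^2$. Then $s$ is a negative constant, $M$ has finite volume,
$P=\ker\tau$ and $F=P^\perp$ are as in Lemma~\ref{alg}, and
$\rho=\frac s3\Pi$, where $\Pi$ is the orthogonal projection onto $P$.
Moreover,
\begin{equation}\label{Cerp}
  C^\ad=-\frac s3\,T,\qquad
  (C-C^\ad)_{ijk}=\frac s3\bigl(\Nt_i\Pi_{jk}-\Nt_j\Pi_{ik}\bigr).
\end{equation}
\end{pro}
\begin{proof}
Since $\delta\tau=\delta\delta\omega=0$, formula~\eqref{comp} gives
\[
  \nabla_kS_{km}=\tau_{kl}\nabla_k\tau_{ml}
  =\tau_{kl}\nu_{kml}-\tau_{kl}\xi_{kmq}\tau_{ql}
  -\tau_{kl}\xi_{klq}\tau_{mq}.
\]
By \eqref{cyc} the first term on the right is
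$\frac12\tau_{kl}\nu_{mkl}=-\nabla_ms$. The second is
$\frac16K(S)_m=\frac32U_m$. The third vanishes because $S$ is symmetric.
The contracted Bianchi identity for $\rho=\frac13(sg+S)$ now reads
\[
  \tfrac12\nabla_ms=\nabla_k\rho_{km}=\tfrac12U_m.
\]
Thus $U$ is the gradient of $s$. By \eqref{norms} we have
$\inp S\rho=0$, so $s$ is harmonic by~\eqref{divU}. The usual estimate
for harmonic functions,
\[
  \int_M\chi_R^2\norm{ds}^2\,dV\le4\int_Ms^2\norm{d\chi_R}^2\,dV
  \le\frac4{R^2}\int_Ms^2\,dV,
\]
shows that $s$ is constant. It is non-zero and square integrable, so
the volume is finite. Also $K(S)=0$, so Lemma~\ref{alg} applies at each
point. It gives $S=-s(g-\Pi)$, and hence $\rho=\frac s3\Pi$.

By \eqref{tor} and \eqref{PF}, $T(X,Y)$ always lies in $F$, and it
vanishes if $X,Y$ are both in $P$ or both in $F$. Since $\Pi T=0$,
\[
  (\nabla_X\Pi)Y-(\nabla_Y\Pi)X
  =(\Nt_X\Pi)Y-(\Nt_Y\Pi)X+\xi_X\Pi Y-\xi_Y\Pi X.
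\]
We claim that the last two terms add up to $-T(X,Y)$. Note that
$\xi_X=0$ for $X\in P$. If $X,Y$ lie in the same summand, both
expressions vanish. If $X\in F$ and $Y\in P$, both equal $\xi_XY$. This
proves the claim, and so
\[
  C=\tilde C-\frac s3T,\qquad
  \tilde C_{ijk}=\frac s3\bigl(\Nt_i\Pi_{jk}-\Nt_j\Pi_{ik}\bigr)
  =\frac13\bigl(\Nt_iS_{jk}-\Nt_jS_{ik}\bigr).
\]

It remains to show that $\tilde C$ is orthogonal to the tensors
$\alpha_{kl}\omega_{lij}$ with $\alpha\in\Lambda^2_{14}$. This means that
the skew part of $m_{lk}=\omega_{ijl}\Nt_iS_{jk}$ lies in $\Lambda^2_7$.
By~\eqref{eta}, $\omega_{ijl}\nu_{ija}=0$. By~\eqref{g2b},
$\tau_{ja}\omega_{ijl}=\tau_{ij}\omega_{jal}+\tau_{lj}\omega_{iaj}$.
Therefore
\[
  m_{lk}=\omega_{ijl}\tau_{ja}\nu_{ika}=\tau_{ij}\nu_{ika}\omega_{jal}.
\]
Applying \eqref{g2b} to $\Nt_i\tau\in\Lambda^2_{14}$ we find
$m_{lk}-m_{kl}=-\tau_{ij}\nu_{ija}\omega_{akl}$, which is indeed in
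$\Lambda^2_7$.
\end{proof}

The next proposition is the main step in the case of equality. The
local fibration over a four-manifold which appears in its proof should
be compared with Ball's structures of type $N$~\cite{Ba2}.

\begin{pro}\label{par}
In the situation of Proposition~\ref{erp}, if $C=C^\ad$ then
$\Nt\tau=0$.
\end{pro}
\begin{proof}
By \eqref{Cerp} the three-tensor $\Nt\Pi$ is totally symmetric.
Differentiating $\Pi^2=\Pi$ shows that $(\Nt_X\Pi)(Y,Z)=0$ when $Y,Z$
are both in $P$ or both in $F$. Among any three vectors of $P\cup F$,
two lie in the same summand. Hence $\Nt\Pi=0$, that is, $P$ and $F$ are
$\Nt$-parallel. It follows that $\nu(X,Y,Z)=0$ if $Y$ or $Z$ is in $P$,
and then by \eqref{cyc} also if $X$ is in $P$. We must show that $\nu$
vanishes on $F$.

Put $\mu=\frac16\sqrt{-s}$ and define $J$ by $\tau(X,Y)=6\mu\,g(JX,Y)$.
Then $J$ vanishes on $P$ and is an orthogonal complex structure on $F$.
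We have $\Nt_vJ=0$ for $v\in P$, and
\[
  T(X,Y)=-\mu J(X\times Y).
\]
The parallel distributions $P$ and $F$ are integrable, because $T$
vanishes on each of them. For the same reason $\Nt$ induces the
Levi-Civita connection on every leaf of $F$. By \eqref{cyc} the
restriction of $\tau$ to such a leaf is closed, so the leaves are almost
K\"ahler. Let $N\in\Lambda^2F^*\otimes F$ be their Nijenhuis tensor. If
$N=0$, the leaves are K\"ahler and $\nu=0$. So it suffices to prove that
$N=0$.

For $v\in P$ let $L_v=T(v,\cdot)|_F$. Suppose that $v$ is a unit vector.
Then $X\mapsto v\times X$ is an orthogonal complex structure on $F$. It
commutes with $J$, since $J$ is a derivation of the cross product by
\eqref{g2b} and $Jv=0$. Hence $L_v$ is symmetric, commutes with $J$ and
satisfies $L_v^2=\mu^2$. It is trace-free by~\eqref{g2a}. So $F$ is the
orthogonal sum of two $J$-invariant planes $F_\pm$ on which
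$L_v=\pm\mu$.

Identify $F$ with $TM/P$. The Bott connection of the foliation $P$ is
\[
  D_vX=[v,X]^F=\Nt_vX-L_vX,\qquad v\in P,\quad X\in F.
\]
By the above, $D_vJ=0$. Thus $J$ descends to an almost complex structure
on each local leaf space of $P$. The projection maps the leaves of $F$
to this leaf space by local diffeomorphisms which preserve $J$. So $N$
is the pull-back of the Nijenhuis tensor of the leaf space, and
\[
  D_vN=0\qquad\text{for }v\in P.
\]

Let $\gamma(t)$ be a unit speed $\Nt$-geodesic with $\dot\gamma(0)\in P$.
It remains tangent to $P$, and $L_{\dot\gamma}$ is $\Nt$-parallel along
it. Choose $\Nt$-parallel unit vector fields $X_\pm\in F_\pm$ along
$\gamma$. The fields $e^{\pm\mu t}X_\pm$ are $D$-parallel, and hence so
is
\[
  N(X_+,X_-)=N(e^{\mu t}X_+,e^{-\mu t}X_-).
\]
This field therefore has the form $e^{\mu t}Z_++e^{-\mu t}Z_-$ with
$\Nt$-parallel $Z_\pm\in F_\pm$. As $N$ is skew and complex antilinear
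in each argument,
\[
  \norm N^2=8\norm{N(X_+,X_-)}^2=c_+e^{2\mu t}+c_-e^{-2\mu t}
\]
along $\gamma$, with constants $c_\pm\ge0$. For the smooth function
$\psi=\log(1+\norm N^2)$ we obtain
\[
  \Bigl|\frac d{dt}\psi(\gamma(t))\Bigr|\le2\mu,\qquad
  \frac{d^2}{dt^2}\psi(\gamma(t))\ge
  \frac{4\mu^2\norm N^2}{(1+\norm N^2)^2}.
\]
Let $Y=\Pi(\operatorname{grad}\psi)$ and let $v_1,v_2,v_3$ be an
orthonormal basis of $P$. Then $\norm Y\le2\mu$ and, since $\Nt\Pi=0$,
\[
  \Div Y=\sum_{a=1}^3(\Nt d\psi)(v_a,v_a)\ge
  \frac{12\mu^2\norm N^2}{(1+\norm N^2)^2}.
\]
On the other hand $\int\chi_R\Div Y\,dV\le2\mu\Vol(M)/R$, which tends to
zero. Thus $N=0$.
\end{proof}

\section{Quotients of Bryant's homogeneous space}

Let $G=SL(2,\mathbb C)\ltimes\mathbb C^2$. We use two results about
$\cB=G/SU(2)$. Bryant \cite[Example 1]{Br} showed that $\cB$ carries a
$G$-invariant closed $G_2$-structure which is extremally Ricci pinched
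and not parallel. Cleyton and Ivanov \cite[Theorem 1.2(a)]{CI2} showed
that a closed $G_2$-structure with $\Nt\tau=0$ and $\tau\ne0$ is locally
isometric, up to scale, to this example.

Let $H$ be the space of positive Hermitian forms of determinant one on
$\mathbb C^2$. Give it the invariant metric $g_H$ for which
$t\mapsto\operatorname{diag}(e^{2t},e^{-2t})$ has unit speed. It is then
hyperbolic three-space of curvature $-4$. We have
$\cB=H\times\mathbb C^2$, and
\begin{equation}\label{gB}
  g_{(h,z)}=g_H\oplus\operatorname{Re}h
\end{equation}
is a $G$-invariant metric. The isotropy representation has two
inequivalent irreducible summands, and the scale of the second can be
changed by a dilation of $\mathbb C^2$. So every invariant metric, and
in particular Bryant's, is homothetic to~\eqref{gB}.

\begin{pro}\label{model}
The space $\cB$ satisfies $3\norm\rho^2=s^2$ and
$\norm{\delta W}^2=\frac{32}{675}|s|^3$. Its $G_2$-structure descends to
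complete quotients of finite volume. No compact Riemannian manifold is
locally isometric to $\cB$.
\end{pro}
\begin{proof}
Let $\Gamma_0$ be a torsion-free subgroup of finite index in the lattice
$SL(2,\mathbb Z[i])$ of $SL(2,\mathbb C)$. The subgroup
$\Gamma_0\ltimes\mathbb Z[i]^2$ of $G$ acts freely and properly on
$\cB$. The quotient is a bundle of tori of volume one over
$\Gamma_0\backslash H$, so it has finite volume.

Proposition~\ref{erp} applies to this quotient. Thus $\rho=\frac s3\Pi$,
and $P=TH$ by invariance. In the metric \eqref{gB} the slices
$H\times\{z\}$ are totally geodesic. The slices $\{h\}\times\mathbb C^2$
have principal curvatures $1,1,-1,-1$ in the direction of any unit
vector $v\in P$. So the projection to $H$ is a Riemannian submersion
with minimal fibres and integrable horizontal distribution, and
$\rho(v,v)=-8-4$. Hence $s=-36$. The only non-zero components of $C$ are
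\[
  C(X,v,Y)=-C(v,X,Y)=\frac s3\,g(\nabla_Xv,Y),\qquad v\in P,\quad X,Y\in F.
\]
Therefore $\norm C^2=2\cdot12^2\cdot3\cdot4=\frac2{27}|s|^3$, and the
first assertion follows from~\eqref{WC}.

Next we describe the isometries of $\cB$. They preserve the
eigendistributions of $\rho$, so they have the form
$(h,z)\mapsto(\phi_1(h),\phi_2(z))$. For every $h$, the map $\phi_2$ is
an isometry from $(\mathbb C^2,h)$ to $(\mathbb C^2,\phi_1(h))$. So
$\phi_2$ is affine, preserves volume and determines $\phi_1$. The complex
structure $\phi_2^*i$ is orthogonal for every $h\in H$. It therefore
commutes with all Hermitian matrices. These generate $M_2(\mathbb C)$ as
a real algebra, so $\phi_2^*i=\pm i$. Consequently
\[
  G'=\{a\in GL(2,\mathbb C):|\det a|=1\}\ltimes\mathbb C^2
\]
has index at most two in the isometry group.

Suppose that a compact manifold is locally isometric to $\cB$. As $\cB$
is complete, analytic and simply connected, it is the universal cover
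\cite[Chapter VI, Section 6]{KN}. Passing to a double cover if
necessary, we get a cocompact lattice $\Gamma\subset G'$ acting freely
on $\cB$. By a theorem of Auslander and Wang, in a connected Lie group
whose Levi subgroup has no compact factors, every lattice meets the
radical in a cocompact lattice; see \cite[Chapter VIII]{R}
and~\cite{Ge}. The Levi subgroup of $G'$ is $SL(2,\mathbb C)$ and the
radical is $U(1)\ltimes\mathbb C^2$. By Bieberbach's theorem, $\Gamma$
contains the translation by some $\lambda\in\mathbb C^2\setminus\{0\}$.
This translation moves $(h,z)$ by at most $h(\lambda,\lambda)^{1/2}$,
and $\inf_{h\in H}h(\lambda,\lambda)=0$. So $\Gamma\backslash\cB$ has
injectivity radius zero, which is absurd.
\end{proof}

\begin{rem}
It is stated in several places that $\cB$ has a compact quotient, for
instance in the introductions of \cite{Ba2,KL}. The proposition shows
that this is not so. The compact extremally Ricci pinched manifolds
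constructed by Kath and Lauret~\cite{KL} and by Ball~\cite{Ba2} are
modelled on other homogeneous spaces and are not affected.
\end{rem}

\section{Proof of the Main Theorem}

We first prove a stronger inequality.

\begin{thm}\label{gen}
Let $(M,\omega)$ be a complete $G_2$-manifold with closed fundamental
form and at most quartic volume growth. Then
\begin{equation}\label{genf}
  \int_Ms^2\,dV\le3\int_M\norm\rho^2\,dV\le
  \Bigl(\frac{675}{32}\Bigr)^{2/3}\int_M\norm{\delta W^\ad}^{4/3}\,dV.
\end{equation}
If the last integral is finite, then each of the inequalities is an
equality if and only if $\omega$ is extremally Ricci pinched.
\end{thm}
\begin{proof}
The first inequality is trivial if $\rho\notin L^2$. If $\rho\in L^2$,
the end of the proof of Proposition~\ref{int} gives $\int\Div U\,dV=0$.
So the first inequality follows from~\eqref{divU}, with equality if and
only if $Q=0$.

By \eqref{WC}, the right-hand side of \eqref{genf} equals
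$(27/2)^{2/3}\int\norm{C^\ad}^{4/3}\,dV$. We may assume that it is
finite. We may also assume that $\omega$ is not parallel, for otherwise
$Q$ and all three integrals vanish. Then $I=3\int\norm\rho^2\,dV$ is
positive, and it is finite by Proposition~\ref{int}. From \eqref{intf},
\eqref{norms} and H\"older's inequality we get
\begin{align*}
  I=\frac92\int_M\inp{C^\ad}T\,dV
  &\le\sqrt{\frac{27}2}\int_M\norm{C^\ad}\,|s|^{1/2}\,dV\\
  &\le\sqrt{\frac{27}2}\,\norm{C^\ad}_{L^{4/3}}
  \Bigl(\int_Ms^2\,dV\Bigr)^{1/4}
  \le\sqrt{\frac{27}2}\,\norm{C^\ad}_{L^{4/3}}\,I^{1/4}.
\end{align*}
This is the second inequality. Equality in the last step forces $Q=0$.
Conversely, if $Q=0$ then Proposition~\ref{erp} and \eqref{norms} give
$3\norm\rho^2=s^2$ and $\norm{C^\ad}^2=\frac2{27}|s|^3$, so equality
holds.
\end{proof}

In particular, the compact examples of \cite{KL,Ba2} attain equality
in~\eqref{genf}.

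\begin{proof}[Proof of the Main Theorem]
Since $\norm{\delta W^\ad}\le\norm{\delta W}$, the inequalities
\eqref{main} follow from~\eqref{genf}. Suppose that $\omega$ is not
parallel and that the second inequality in \eqref{main} is an equality
between finite numbers. Then $C=C^\ad$, and Theorem~\ref{gen} gives
$Q=0$ and $s\in L^2$. By Proposition~\ref{par}, $\Nt\tau=0$. So $M$ is
locally homothetic to $\cB$ by \cite[Theorem 1.2(a)]{CI2}. The converse
and the remaining assertions are contained in Proposition~\ref{model}.
\end{proof}

Under the hypothesis of Corollary~\ref{co1}, the right-hand side of
\eqref{main} is at most $\int s^2\,dV$. So equality holds throughout,
and on a compact manifold this forces $\omega$ to be parallel. Under the
hypothesis of Corollary~\ref{co2}, \eqref{main} gives $s=0$. Both
corollaries are proved.

There is also a pinching theorem for non-compact manifolds. The idea of
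deriving exponential growth from a divergence formula was used by
Payne~\cite{P} for negatively pinched Ricci curvature.

\begin{thm}\label{pinch}
Let $(M,\omega)$ be a complete $G_2$-manifold with closed fundamental
form. Suppose that $\norm{\delta W^\ad}^2\le\kappa|s|^3$ for a constant
$0\le\kappa<\frac{32}{675}$.
\begin{enumerate}
\item[(a)] If $M$ has at most quartic volume growth, then $\omega$ is
  parallel.
\item[(b)] If $\sup_Ms<0$, then $\Vol(B_R)$ grows at least
  exponentially.
\end{enumerate}
Both statements fail for $\kappa=\frac{32}{675}$.
\end{thm}
\begin{proof}
Put $\theta=(675\kappa/32)^{1/2}<1$. By \eqref{WC} and \eqref{norms},
$3\inp{C^\ad}T\le\frac23\theta s^2$. Proposition~\ref{div} and \eqref{Q}
give
\[
  \Div(V-2U)=2\norm Q^2+\tfrac23s^2-3\inp{C^\ad}T
  \ge(1-\theta)\norm\rho^2.
\]
Let $\chi\ge0$ be Lipschitz with compact support. Multiply by $\chi^4$,
integrate by parts, and use \eqref{size} and H\"older's inequality. The
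result is
\begin{equation}\label{hardy}
  \int_M\chi^4\norm\rho^2\,dV\le
  \frac c{(1-\theta)^4}\int_M\norm{d\chi}^4\,dV.
\end{equation}

In case (a), the choice $\chi=\chi_R$ shows that $\rho\in L^2$. Then
\eqref{genf} gives $\int s^2\,dV\le\theta^{4/3}\int s^2\,dV<\infty$, so
$s=0$.

In case (b), $\norm\rho^2\ge s^2/7$ has a positive lower bound. Take
$\chi=1$ on $B_R$ and $\chi=0$ outside $B_{R+1}$, with
$\norm{d\chi}\le1$. Then \eqref{hardy} gives
$\Vol(B_{R+1})\ge(1+\varepsilon)\Vol(B_R)$ with $\varepsilon>0$
independent of $R$.

The finite volume quotients of $\cB$ prove the last assertion.
\end{proof}

A metric with harmonic curvature has $\delta W=0$ and constant scalar
curvature \cite[Chapter 16]{Be}. If the constant is zero, $\omega$ is
parallel. Otherwise Theorem~\ref{pinch}(b) applies. This proves
Theorem~\ref{harm}.

\section{Complete examples with harmonic Weyl tensor}

We now prove Theorem~\ref{ex}. Let $g_0$ be the Euclidean metric on
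$\mathbb R^3$. Choose parallel two-forms $\sigma_1,\sigma_2,\sigma_3$ on
$(\Sigma,g_\Sigma)$ such that $dx_{123}+dx_a\wedge\sigma_a$ is the usual
parallel $G_2$-structure on $\mathbb R^3\times\Sigma$, with metric
$g_0+g_\Sigma$. Let $f$ be a positive function on an open subset of
$\mathbb R^3$. Rescaling an adapted coframe shows that
\[
  \omega=f^{-6}dx_{123}+dx_a\wedge\sigma_a
\]
is a $G_2$-structure with metric $g=f^{-4}g_0+f^2g_\Sigma$. It is
clearly closed. We take $f$ to be a function of $r=|x|$. Closed
$G_2$-structures on the product of a line and a twistor space, such as
these, were used by Ball~\cite{Ba2} to construct Laplacian solitons.

Put $b=rf^{-2}$ and $dt=f^{-2}dr=b\,d\log r$. Then
\[
  g=dt^2+b^2g_{S^2}+f^2g_\Sigma.
\]
Let a dot denote $d/dt$ and a prime $d/d\log r$, and set $u=(\log f)'$.
We have
\[
  \frac{\dot f}f=\frac ub,\qquad\dot b=1-2u,\qquad
  \frac{\ddot f}f=\frac{u'-u+3u^2}{b^2},\qquad
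  \frac{\ddot b}b=-\frac{2u'}{b^2}.
\]
Since $g_\Sigma$ is Ricci-flat, the eigenvalues of $\rho$ on the three
factors of this warped product are
\begin{align*}
  \rho_t&=-2\frac{\ddot b}b-4\frac{\ddot f}f=\frac{4u-12u^2}{b^2},\\
  \rho_{S^2}&=-\frac{\ddot b}b+\frac{1-\dot b^2}{b^2}
  -4\frac{\dot b\dot f}{bf}=\frac{2u'+4u^2}{b^2},\\
  \rho_\Sigma&=-\frac{\ddot f}f-3\frac{\dot f^2}{f^2}
  -2\frac{\dot b\dot f}{bf}=-\frac{u'+u+2u^2}{b^2}.
\end{align*}
In particular $s=-12u^2/b^2$.

\begin{lem}\label{odelem}
The metric $g$ has harmonic Weyl tensor if and only if
\begin{equation}\label{ode}
  u''=(1-7u)u'+u(1-2u)(2-3u).
\end{equation}
\end{lem}
\begin{proof}
The eigenvalues $A_t,A_{S^2},A_\Sigma$ of $A$ depend only on $t$. Take
an orthonormal frame adapted to the three factors. Up to skew-symmetry,
the only components of $C$ which can be non-zero are
$C(\partial_t,e,e)$, with $e$ tangent to $S^2$ or to $\Sigma$. They
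equal
\[
  C_{S^2}=\dot A_{S^2}+\frac{\dot b}b(A_{S^2}-A_t),\qquad
  C_\Sigma=\dot A_\Sigma+\frac{\dot f}f(A_\Sigma-A_t)
\]
respectively. As $C$ is trace-free, $2C_{S^2}+4C_\Sigma=0$. So $C=0$ if
and only if $C_\Sigma=0$. From $A_\Sigma=-(u'+u+u^2)/b^2$ we compute
\begin{align*}
  b^3C_\Sigma&=-(u''+u'+2uu')+2(1-2u)(u'+u+u^2)+u(10u^2-5u-u')\\
  &=-u''+(1-7u)u'+u(1-2u)(2-3u).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}]
(a) Take $f=r^{1/2}$ on $\mathbb R^3\setminus\{0\}$. Then $u=\frac12$,
$b=1$, $t=\log r$, and
\[
  g=g_{S^2}+\bigl(dt^2+e^tg_\Sigma\bigr),\qquad t\in\mathbb R.
\]
This is a product of complete Einstein metrics with Einstein constants
$1$ and $-1$. So $\nabla\rho=0$, while $s=-3\ne0$. For
$\Sigma=\mathbb R^4$ the second factor is hyperbolic space of curvature
$-\frac14$.

(b) Every solution of the planar system
\begin{equation}\label{sys}
  u'=u(1-2u)w,\qquad w'=2-3u+(1-7u)w-(1-4u)w^2
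\end{equation}
gives a solution of~\eqref{ode}. Let
$\Omega=(0,\frac12)\times(0,2)$. The lines $u=0$ and $u=\frac12$ are
invariant. For $0<u<\frac12$ we have $w'=2-3u>0$ when $w=0$, and
$w'=-u<0$ when $w=2$. So a solution which enters $\Omega$ stays there
and exists for all later times.

The point $(u,w)=(0,2)$ is a saddle of~\eqref{sys}, with eigenvalues $2$
and $-3$ and unstable direction $(5,-1)$. One branch of its unstable
curve therefore lies in $\Omega$. This branch is a solution defined for
all $\log r\in\mathbb R$, with $0<u<\frac12$.

Near the saddle the unstable curve is an analytic graph over the
$u$-axis. On it, \eqref{sys} reduces to an analytic scalar equation
$u'=2u+O(u^2)$, which is analytically conjugate to its linear part.
Hence $u$ is an analytic function of $r^2$ near $r=0$, and it vanishes
there. Then $\log f=\int_0^ru(\varrho)\,d\varrho/\varrho$ is also
analytic in $r^2$ near $0$, so $f$ is smooth and positive on all of
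$\mathbb R^3$. By Lemma~\ref{odelem} and continuity, the resulting closed
$G_2$-structure on $\mathbb R^3\times\Sigma$ has $\delta W=0$.

Since $\dot b=1-2u>0$, the function $b$ is increasing, and so
$t=\int b\,d\log r\to\infty$ as $r\to\infty$. Thus $f^{-4}g_0$ is
complete, and so is the warped product $g$. Finally, $s=-12u^2f^4/r^2$
vanishes at $r=0$ and is negative for $r>0$.
\end{proof}

\begin{rem}
Equation~\eqref{ode} has two further constant solutions. The solution
$u=0$ gives the parallel product structure. For $u=\frac23$ and flat
$\Sigma$ the metric is conformally flat and incomplete, so the structure
is locally one of those classified by Ball~\cite{Ba1}.
\end{rem}

\end{document}
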